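\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bX}{\overline{\mathcal{X}}}
\newcommand{\bY}{\overline{\mathcal{Y}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title[Symplectic Chern numbers and Einstein metrics]{Pinching of the symplectic Chern numbers of almost K\"ahler Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inequalities of Dr\u{a}ghici and LeBrun for the symplectic Chern numbers of a compact almost K\"ahler Einstein manifold are sharpened, on both sides and in every dimension. In dimension four, when the scalar curvature is negative, the ratio $c_1^2\,[\om]^2/(c_1\cdot[\om])^2$ is shown to lie between $12/13$ and $6/5$. The earlier bounds were $3/4$ and $9/4$, and the Goldberg conjecture predicts the value $1$.

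\vspace{0.1cm}\noindent 2020 {\it Mathematics Subject Classification}: 53C25, 53D05
\end{abstract}

\maketitle

\section{Introduction}

The problem behind this paper is the following.

\smallskip
\noindent{\bf Conjecture (Goldberg \cite{Go}):} A compact almost K\"ahler manifold whose metric is Einstein is K\"ahler.
\smallskip

An almost K\"ahler structure consists of a symplectic form $\om$, a metric $g$ and an orthogonal almost complex structure $J$ with $\om=g(J\cdot,\cdot)$. The metric is then called {\it $\om$-compatible}. All our manifolds are connected.

Sekigawa \cite{Se} settled the conjecture for scalar curvature $s\ge0$. Dr\u{a}ghici \cite[Theorem 1]{Dr} showed that it is enough to assume $c_1\cdot[\om]^{n-1}\ge 0$, where $2n$ is the dimension. In the remaining case one can form the symplectic invariant
$$
\cR(\om)=\frac{(c_1^2\cdot[\om]^{n-2})\,([\om]^n)}{(c_1\cdot[\om]^{n-1})^2},
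$$
which equals $1$ for a K\"ahler--Einstein metric. By the same theorem, a compatible Einstein metric forces
$$
\frac{n-25/9}{n-1}<\cR(\om)<\frac{25}{9}\quad(2n\ge6),\qquad
\frac23<\cR(\om)<\frac94\quad(2n=4).
$$
LeBrun raised $2/3$ to $3/4$ (this is reported in \cite{Dr}; see also \cite{LeB}). We know of no later improvement. Dr\u{a}ghici asked for constants as near to $1$ as possible, and our main result goes in this direction.

\begin{theo}\label{main}
Let $(M^{2n},\om)$ be a compact symplectic manifold with $c_1\cdot[\om]^{n-1}<0$ which carries an $\om$-compatible Einstein metric.
\begin{itemize}
\item[{\bf A.}] If $2n\ge6$, then
$$
1-\frac{2}{3(n-1)}\ \le\ \cR(\om)\ \le\ 1+\max\Big\{\frac1{3(n-1)},\frac1{15}\Big\}.
$$
For $2n=6$ one has, moreover, $\cR(\om)\ge 3/4$.
\item[{\bf B.}] If $2n=4$, then
$$
\frac{12}{13}\ <\ \cR(\om)\ \le\ \frac65 .
$$
\end{itemize}
\end{theo}

Part {\bf A} and the upper bound in {\bf B} come, like the results of \cite{Dr}, from Sekigawa's integral formula. The lower bound in {\bf B} needs more, and takes up most of the paper. Sekigawa's formula alone cannot go beyond $3/4$, because that value would be attained by an anti-self-dual Einstein metric, for which $|\na\om|$ is a non-zero constant. Armstrong \cite{Arm1} excluded such metrics by showing that $\na\om$ must vanish somewhere, but this gives no estimate. We obtain one from a new integral inequality, of fourth order in $\na\om$ and its derivative (Proposition \ref{key}).

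The theorem falls short of the equality $\cR(\om)=1$ predicted by the conjecture, and we do not claim that its constants are optimal. Section 4 lists symplectic manifolds to which it applies and the earlier bounds do not.

\section{Preliminaries}

Let $(M^{2n},g,J,\om)$ be a compact almost K\"ahler Einstein manifold. We follow the conventions of \cite[Section 2]{Dr}, where the general facts recalled below can be found. Thus $|\om|^2=n$, the $*$-Ricci form is $\rho_*=R(\om)$, its $J$-anti-invariant part is $\rho_*''$, and $s^*=s+|\na\om|^2$. A subscript $0$ denotes the primitive part of a $(1,1)$-form.

By Blair's formula, $c_1\cdot[\om]^{n-1}$ is a positive multiple of $\int_M(s+s^*)$. Hence $s<0$ under the hypothesis of Theorem \ref{main}. We assume $s<0$ from now on, and rescale $g$ and $\om$ so that ${\rm Ric}=-2g$. This does not change $\cR(\om)$. Writing $\av{\cdot}$ for the mean value over $M$, we set
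$$x=\tfrac18|\na\om|^2,\qquad t=\av{x}.$$
Let $\Phi$ and $\Psi$ be the semi-positive $(1,1)$-forms
$$
\Phi(U,V)=\tfrac14(\na_{JU}\om,\na_V\om),\qquad
\Psi(U,V)=\tfrac14\sum_j\big((\na_{E_j}J)JU,(\na_{E_j}J)V\big),
$$
where $\{E_j\}$ is an orthonormal basis. They satisfy $(\Phi,\om)=x$ and $(\Psi,\om)=2x$. The Ricci form $\widetilde\rho$ of the Hermitian connection $D=\na-\frac12J\na J$ represents $2\pi c_1$, and
\begin{equation}\label{ricci}
\tfrac12\widetilde\rho=-\om+\theta+\tfrac12\rho_*'',\qquad \theta=\Psi-\Phi .
\end{equation}

\subsection*{Structure equations in dimension four}
For the rest of this section $n=2$. Let $e^1,e^2$ be a local unitary frame of $(1,0)$-forms, with dual frame $e_1,e_2$. Put
$$e^{j\bar k}=e^j\wedge\bar e^k,\qquad \eta=e^{1\bar1}+e^{2\bar2},\qquad \Om=e^1\wedge e^2.$$
Then $\om=i\eta$ and the volume form is $\Om\wedge\bar\Om$. With $\epsilon_{12}=-\epsilon_{21}=1$ and summation over repeated indices, the Levi-Civita structure equations read
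$$
de^j=-i\alpha\wedge e^j-\Gamma^j_k\wedge e^k+\epsilon_{jk}\,\bar a\wedge\bar e^k .
$$
Here $\alpha$ is real, $\Gamma$ is $\mathfrak{su}(2)$-valued, $i\alpha+\Gamma$ is the connection matrix of $D$, and $a$ is a $1$-form with values in the canonical bundle $K$. We have $\na\eta=2a\otimes\Om-2\bar a\otimes\bar\Om$. So $d\om=0$ means that $a=a_ke^k$ has type $(1,0)$, and then $x=|a|^2$ and $De^j=\bar a_j\bar\Om$.

Put $f=i\,d\alpha$, so that $\widetilde\rho=2if$ and $K$ has curvature $-2f$. Let $F$ be the curvature of $\Gamma$. The curvature of $\Lambda^+$ has components $Da$ and $f+a\wedge\bar a$. The Einstein condition says that these two forms are self-dual and that $F$ is anti-self-dual. Hence
\begin{equation}\label{Da}
Da_k=A_{jk}e^j+r\,\bar e^k,\qquad Da=\mu\,\Om-r\,\eta+x\,\bar\Om,\qquad \mu=A_{12}-A_{21},
\end{equation}
for a section $r$ of $K$. The first Bianchi identity is
$$(f+a\wedge\bar a)\wedge e^j-\epsilon_{jk}\overline{Da}\wedge\bar e^k+F^j_k\wedge e^k=0.$$
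Its $(1,2)$-part gives $f^{2,0}=-r\Om$, while \eqref{ricci} gives $(if,\om)=x-2$. Using also its $(2,1)$-part, we find
\begin{equation}\label{f}
f=(x-1)\eta-a\wedge\bar a-r\Om+\bar r\bar\Om,\qquad F^j_k\wedge e^k=\eta\wedge e^j .
\end{equation}
The first of these formulas is \cite[Proposition 2.1]{LeB}. Set $q=|r|^2=\frac18|\rho_*''|^2$. Then $\pi c_1\cdot[\om]=\int_M(x-2)$ and $\pi^2c_1^2=2\int_M(1-x+q)$, so that
\begin{equation}\label{R4}
\cR(\om)=\frac{1-t+\av q}{(1-t/2)^2}.
\end{equation}

Consider the vector fields $X=\bar a_1e_1+\bar a_2e_2$ and $Y=a_1e_2-a_2e_1$, with values in $K^{-1}$ and $K^2$. They and their conjugates act on sections of powers of $K$ through $D$. Where $x>0$, define $u,v,w,z$ by
$$
xu=(D_Xa)(X),\quad xv=(D_Xa)(Y),\quad xw=(D_Ya)(X),\quad xz=(D_Ya)(Y).
$$
These are bounded sections of $K^{-1},K^2,K^2,K^5$. Indeed, in an {\it adapted} frame, one with $a_1=\sqrt x$ and $a_2=0$, they equal $A_{11},A_{12},A_{21},A_{22}$. In particular $\mu=v-w$. In an adapted frame, anti-self-duality of $F$ and \eqref{f} give
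\begin{equation}\label{F}
\begin{aligned}
-xF^1_1&=(x-B)(e^{1\bar1}-e^{2\bar2})+\bar Ce^{1\bar2}+Ce^{2\bar1},\\
-xF^1_2&=C(e^{1\bar1}-e^{2\bar2})+Be^{1\bar2}+C'e^{2\bar1},
\end{aligned}
\end{equation}
where $B$ is a bounded real function. We also use the notation
\begin{gather*}
y=y_1+iy_2=Xr,\qquad m=Yr,\qquad \xi=u+\bar r,\qquad p=\re(r\xi),\\
\ell=2x-3x^2,\qquad \kappa=x\re(\bar r^2v),\\
\delta=uz-vw,\qquad T=|u|^2+|z|^2+2\re(v\bar w),\qquad G=|z|^2-|u|^2 .
\end{gather*}
Note that $\re(ru)=p-q$ and $|u|^2=|\xi|^2-2p+q$. Finally, let
$$\cX h=Xh+2\bar rh,\qquad \cY h=Yh-\mu h,$$
and let $\bX,\bY$ be the conjugate operators.

\begin{lem}\label{table}
On the set $\{x>0\}$ we have
\begin{gather}
Xx=x\xi,\qquad Yx=xw,\qquad \bar Xr=-xv,\qquad \bar Yr=x(u+3\bar r),\label{t1}\\
\bar Xu=y+B-4x+|u|^2+\bar v(v+w)-ru,\label{t2}\\
\bar Yv=y-B+|z|^2-ru,\qquad \bar X\mu=-m,\qquad \bar Y\mu=y+\ell,\label{t3}\\
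\cX w-\cY u=2xr-\bar r\mu,\qquad \cX z-\cY v=2\delta,\label{t4}
\end{gather}
\begin{equation}\label{t5}
\begin{aligned}
\bar Xy&=\bar uy+\bar vm-x(Xv+uv+4\bar rv+2r),\\
\bar Yy&=\bar wy+\bar zm+x(Xu+u^2+3\bar ru-3x\bar v),\\
\bar Ym&=-ry+x\big(Yu+uw+\bar r(3w-v)+3x\bar u+11xr-2r\big),
\end{aligned}
\end{equation}
\begin{gather}
\bX(u+3\bar r)+\bY v=-y-2q,\label{t6}\\
T=4x-6y_1-8q.\label{T}
\end{gather}
\end{lem}

Pointwise obstructions such as \eqref{T} go back to Armstrong \cite{Arm2}; see also \cite{ADM} and \cite[Section 4]{AD}.

\begin{proof}
From \eqref{Da} we get the first two formulas of \eqref{t1}, and
\begin{equation}\label{frame}
\begin{aligned}
D_XX&=\bar rX,& D_XY&=-vX+uY,& D_YX&=\bar rY,& D_YY&=-zX+wY,\\
D_{\bar X}Y&=rY,& D_{\bar X}X&=\bar uX+\bar vY,& D_{\bar Y}Y&=-rX,& D_{\bar Y}X&=\bar wX+\bar zY.
\end{aligned}
\end{equation}
The Ricci identity for $a_k$ is
$$
DA_{jk}\wedge e^j+\bar a_jA_{jk}\bar\Om+Dr\wedge\bar e^k+ra_k\Om=-3fa_k-F^j_ka_j .
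$$
Its $(0,2)$-part is the rest of \eqref{t1}. Its $(2,0)$-part is $D_1A_{2k}-D_2A_{1k}=2ra_k$. In an adapted frame, its $(1,1)$-part and \eqref{F} give
\begin{gather*}
\sqrt x\,D_{\bar1}A_{11}=y+B-4x,\quad \sqrt x\,D_{\bar1}A_{12}=-C,\quad \sqrt x\,D_{\bar1}A_{21}=m-C,\\
\sqrt x\,D_{\bar2}A_{12}=y-B,\qquad \sqrt x\,D_{\bar2}A_{21}=-\ell-B .
\end{gather*}
Differentiating the definitions of $u,v,w,z$ and using \eqref{frame} now yields \eqref{t2}--\eqref{t4}.

Next, $D^2r=-2fr$ and \eqref{frame} give
\begin{align*}
(\bar XX-X\bar X)r&=\bar uXr+\bar vYr-u\bar Xr-v\bar Yr-2xr,\\
(\bar YX-X\bar Y)r&=\bar wXr+\bar zYr-\bar r\bar Yr,\\
(\bar YY-Y\bar Y)r&=-rXr+\bar r\bar Xr+2x(x-1)r,\\
(\bar X\bar Y-\bar Y\bar X)r&=-\bar v\bar Xr+(\bar u-r)\bar Yr-xXr-2xq.
\end{align*}
After substituting \eqref{t1}, these become \eqref{t5} and \eqref{t6}. Inserting \eqref{t2} and \eqref{t3} in \eqref{t6} gives \eqref{T}.
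\end{proof}

\subsection*{Integral identities}
The derivative of $a$ vanishes almost everywhere on $\{x=0\}$, and hence so do $r$ and $\mu$. We extend $u,v,w,z,B,C,C'$ by zero to this set. For complex functions $h_1,h_2$ we write
$$
h_1\equiv h_2\ \text{ if }\ \re\av{h_1}=\re\av{h_2},\qquad
h_1\succeq h_2\ \text{ if }\ \re\av{h_1}\ge\re\av{h_2}.
$$
In such relations any term may be replaced by its conjugate.

\begin{lem}\label{ids}
Let $\chi$ be a real polynomial in $x$, and put $\dot\chi=x\chi'(x)$. Then
\begin{align}
\chi\,(y+2q)+\dot\chi\,p&\equiv0,\tag{a}\label{ia}\\
\chi\,(|\mu|^2-y-\ell)-\dot\chi\,\mu\bar w&\equiv0,\tag{b}\label{ib}\\
\chi\,(|\xi|^2+v\bar w+3p)&\equiv0,\tag{c}\label{ic}\\
\chi\,(B+y-4x+|u|^2+|v|^2+\bar vw+ru)+\dot\chi\,(|\xi|^2-p)&\equiv0.\tag{d}\label{id}
\end{align}
Furthermore, with $\nu=2w-v$,
\begin{align}
2qy+2q^2&\equiv\kappa,\label{e1}\\
q|\mu|^2-r\mu\bar m&\equiv q(y+\ell)+x\bar r\mu(u+3\bar r),\label{e2}\\
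ru\bar y+rv\bar m&\equiv 2q^2-2qy,\label{e3}\\
|y|^2+2q^2-2xq-x^2|v|^2-\kappa&\equiv0,\label{e4}\\
|m|^2&\equiv|\bar r\mu-x\bar u|^2-8x^2q-2\kappa,\label{e5}\\
\mu^2\bar\delta&\equiv\mu\bar v(y+\ell)+\mu\bar zm,\label{e6}
\end{align}
\begin{equation}\label{e7}
u\bar\mu m-y\bar\mu w+2q^2-qy+\ell p+x\bar r\mu\xi\equiv0,
\end{equation}
\begin{multline}\label{e8}
y\big(2|u|^2+|z|^2+|v|^2+\bar vw+|\nu|^2-4x-2\ell\big)+m(u\bar v+\nu\bar z)\\
-2x\bar r\mu u-(2x+4x^2)ru-3x^2\nu\bar v\equiv0 .
\end{multline}
\end{lem}

\begin{proof}
The torsion of $D$ is trace-free, so divergences may be computed with $D$. By \eqref{Da}, ${\rm div}(hX)=\cX h$ for a section $h$ of $K$, and ${\rm div}(hY)=\cY h$ for a section $h$ of $K^{-2}$.

Let $h$ be such a section which is a polynomial in $x,r,u,v,w,z,y,m$ and their conjugates. Let $V$ be the corresponding field $hX$ or $hY$ on $\{x>0\}$. Then ${\rm div}\,V$ is bounded, by \eqref{frame}, and $|Vx|\le{\rm const}\cdot x$, by \eqref{t1}. Apply the divergence theorem to $\zeta(x/\varepsilon)V$, where $\zeta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The term containing $\zeta'$ is uniformly bounded and supported in $\{0<x\le2\varepsilon\}$. Letting $\varepsilon\to0$ gives $\int_{x>0}{\rm div}\,V=0$.

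We apply this, and its conjugate, to the following expressions, expanded by Lemma \ref{table}:
$$
\begin{array}{ll@{\qquad}ll}
\eqref{ia}& \cX(\chi r) & \eqref{e3}& \bX(q(u+3\bar r))+\bY(qv)\\[2pt]
\eqref{ib}& \bY(\chi\mu) & \eqref{e4}& \bX(\bar ry)+\cX(x\bar rv)\\[2pt]
\eqref{id}& \bX(\chi u) & \eqref{e5}& \bY(\bar rm)-\cY(x\bar ru)\\[2pt]
\eqref{e1}& \cX(qr) & \eqref{e6}& \bY(\mu^2\bar v)-\bX(\mu^2\bar z)\\[2pt]
\eqref{e2}& \bY(q\mu) & \eqref{e7}& \bY(\bar r\mu\bar u)-\bX(\bar r\mu\bar w).
\end{array}
$$
The left column gives the stated identities at once. So do the entries for \eqref{e3}, by \eqref{t6}, and for \eqref{e6}, by \eqref{t4}. The entries for \eqref{e4}, \eqref{e5} and \eqref{e7} have the same real parts as
\begin{gather*}
|y|^2+2qy+ru\bar y+rv\bar m-\kappa-2xq-x^2|v|^2,\\
|m|^2-r\mu\bar m-qy+x\bar r^2(3w-v)+x\bar r\mu u+(11x^2-2x)q-x^2|u|^2,\\
u\bar\mu m-y\bar\mu w+(ru\bar y+rv\bar m)+(q|\mu|^2-r\mu\bar m)+\ell ru-2x\bar r^2\mu ,
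\end{gather*}
respectively. It remains to substitute \eqref{e2} and \eqref{e3} in these.

The left side of \eqref{e8} equals
$$\bX(yu)+\bY(y\nu)-\cX(xu\nu)+\cY(xu^2).$$
In this sum $Xu$ and $Xv$ cancel, and $Xw,Yu$ occur only in the term $-2xu(Xw-Yu)$. By \eqref{t4}, $Xw-Yu=2xr-u\mu-\bar r(v+w)$.

Finally, by \eqref{t6}, for a smooth real function $\chi_1(x)$,
$$\re\big[\bX(\chi_1(u+4\bar r))+\bY(\chi_1v)\big]=\dot\chi_1\big(|\xi|^2+\re(v\bar w)+3p\big).$$
The cut-off argument applies to this expression as well, and proves \eqref{ic} when $\chi(0)=0$. For $\chi=1$, take $\chi_1=\log(x+\varepsilon)$ and let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem 1}

In the Einstein case, and with our normalization, Sekigawa's formula takes the following form (see also \cite[Proposition 2]{Dr}). Here $W''$ is a component of the Weyl tensor.

\begin{prop}[\cite{Se}]\label{sek}
In every dimension,
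$$\big\langle\, \tfrac14|\rho_*''|^2+\tfrac12|W''|^2+|\Psi|^2+|\Phi|^2\,\big\rangle=2t .$$
\end{prop}

\begin{proof}[Proof of Theorem 1, {\bf A}]
We keep $t$ as a parameter until the last step. Let $\sigma^2=\av{x^2}-t^2$. Splitting off the traces of $\Psi$ and $\Phi$ in Proposition \ref{sek} gives
\begin{equation}\label{budget}
\tfrac5n\sigma^2+\big\langle\tfrac14|\rho_*''|^2+|\Psi_0|^2+|\Phi_0|^2\big\rangle\le E:=2t-\tfrac5nt^2 .
\end{equation}
Since $(n-t)^2-3nE=(n-4t)^2$, we have $nE\le\frac13(n-t)^2$. From \eqref{ricci},
\begin{align*}
\pi\, c_1\cdot[\om]^{n-1}&=(n-1)!\int_M(x-n),\\
\pi^2c_1^2\cdot[\om]^{n-2}&=(n-2)!\int_M\Big(\tfrac{n-1}{n}(n-x)^2-|\theta_0|^2+\tfrac14|\rho_*''|^2\Big).
\end{align*}
Therefore
\begin{equation}\label{Rn}
(\cR(\om)-1)(n-t)^2=\sigma^2+\tfrac n{n-1}\big\langle\tfrac14|\rho_*''|^2-|\theta_0|^2\big\rangle .
\end{equation}
By \eqref{budget}, the right side is at most $\max\{\frac15,\frac1{n-1}\}\,nE$. As $|\theta_0|^2\le2|\Psi_0|^2+2|\Phi_0|^2$, it is at least $-\frac{2}{n-1}\,nE$. This proves the two general bounds.

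Now let $n=3$, and view real $(1,1)$-forms as Hermitian matrices in a unitary frame $\{e_j\}$ of $T^{1,0}M$. The tensor $\na\om$ is determined by its components $(\na_{e_j}\om)(e_k,e_l)=L_{jb}\epsilon_{bkl}$, and $d\om=0$ means $\tr L=0$. The forms $\Phi$ and $\Psi$ are constant multiples of $LL^*$ and $|L|^2{\rm Id}-L^*L$. Rescale $L$ by a constant so that $|L|^2=x$. Comparing traces then gives
$$\theta=x\,{\rm Id}-LL^*-L^*L.$$
The adjugate of the trace-free matrix $L$ is $L^2-\frac12(\tr L^2){\rm Id}$. Hence
$$x^2-|LL^*|^2=2|{\rm adj}\,L|^2=2|L^2|^2-\tfrac12|\tr L^2|^2.$$
Also $|\tr L^2|^2=2|\tr L^4|\le2|L^2|^2$, by the Cayley--Hamilton theorem. It follows that
$$
|\theta|^2=-x^2+2|LL^*|^2+2|L^2|^2=x^2-2|L^2|^2+|\tr L^2|^2\le x^2 .
$$
Thus $|\theta_0|^2\le\frac23x^2$, and the right side of \eqref{Rn} is at least $-\min\{t^2,3E\}$. If $t\le1$, then $t^2\le\frac14(3-t)^2$. If $t\ge1$, then $(3-t)^2-12E=3(7t-3)(t-1)\ge0$. In both cases $\cR(\om)\ge3/4$.
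\end{proof}

From now on $n=2$. By \eqref{R4}, the lower bound in part {\bf B} amounts to showing that $\av q$ cannot be small when $t$ is large. This will come from the next proposition.

The idea is suggested by the Baum--Bott formula \cite{BB}, although that formula is not used. If $J$ were integrable and $r$ were zero, a form $a$ satisfying \eqref{Da} would define a holomorphic foliation, with residue $\mu^2/\delta$ at each non-degenerate zero. Both the number of zeros and the sum of the residues would then be known. We compare their integral counterparts, $\int|\delta|^2$ and $\int\mu^2\bar\delta$.

\begin{prop}\label{key}
On a compact almost K\"ahler $4$-manifold with ${\rm Ric}=-2g$,
\begin{equation}\label{keyineq}
\begin{aligned}
0\succeq{}&(G+y_1)^2+|B+2ru|^2+8x^2-|y|^2-8q^2-10\kappa\\
&+(20x-24x^2)y+(28x+16x^2)p-(4x+5x^2)q-(6x+\tfrac{22}3x^2)|\xi|^2\\
&-(10x+6x^2)|v|^2+12(x+x^2)v\bar w-8x|w|^2 .
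\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Put
$$N=\mu\bar z+\bar\mu u,\qquad H=u(\bar v+\bar w)+(v+w)\bar z,\qquad I=\im(\bar vw).$$
Direct expansion shows that the following three expressions agree:
\begin{equation}\label{Q}
Q:=|N|^2+4I^2=T|\mu|^2+2\re(\mu^2\bar\delta)=G^2+|H|^2+4|\delta|^2-T^2 .
\end{equation}

{\it Step 1: a lower bound for $\int|\delta|^2$.} The $K^3$-valued $1$-form $\Pi=a_1Da_2-a_2Da_1$ is smooth on all of $M$. Since $D^2\bar\Pi=6f\wedge\bar\Pi$, Stokes' theorem gives
$$\int_MD\Pi\wedge D\bar\Pi=6\int_Mf\wedge\Pi\wedge\bar\Pi.$$
In an adapted frame $\Pi=\sqrt x\,(ve^1+ze^2+r\bar e^2)$, and $D\Pi=2Da_1\wedge Da_2-xF^1_2$ equals
$$
2\delta\,\Om+2r^2\bar\Om+(C-2rv)e^{1\bar1}-(C-2rw)e^{2\bar2}+(B+2ru)e^{1\bar2}+(C'-2rz)e^{2\bar1}.
$$
As multiples of the volume form, therefore,
\begin{align*}
D\Pi\wedge D\bar\Pi&=4|\delta|^2+4q^2+2q|\mu|^2-|B+2ru|^2\\
&\qquad-2|C-r(v+w)|^2-|C'-2rz|^2,\\
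f\wedge\Pi\wedge\bar\Pi&=x\big(|z|^2-q+(1-x)|v|^2\big)+2\kappa .
\end{align*}
Dropping the last two squares, we obtain
\begin{equation}\label{low}
4|\delta|^2\succeq|B+2ru|^2-4q^2-2q|\mu|^2+6x\big(|z|^2-q+(1-x)|v|^2\big)+12\kappa .
\end{equation}

{\it Step 2: the integral of $Q$.} By \eqref{Q}, \eqref{T} and \eqref{e6},
$$Q\equiv(4x-6y-8q)|\mu|^2+2\mu\bar v(y+\ell)+2\mu\bar zm.$$
Add twice the left side of \eqref{e8} and subtract twice that of \eqref{e7}. The part of the coefficient of $y$ which is quadratic in $u,v,w,z$ becomes
$$4|u|^2+2|z|^2+4\re(v\bar w)+2\bar vw=3T-G+2iI,$$
and the coefficient of $m$ becomes $2(u\bar w+w\bar z)=H-N$. Hence
\begin{equation}\label{up}
\begin{aligned}
Q\equiv{}& y_1(3T-G)-2Iy_2+m(H-N)-8q|\mu|^2-x\bar r\mu(6u+2\bar r)+2qy-4q^2\\
&+4x(|\mu|^2+\mu\bar v)-6x^2v\bar w-(8x+4\ell)y-(4x+8x^2)ru-2\ell p .
\end{aligned}
\end{equation}

{\it Step 3: comparison.} Write $2Q$ as the sum of the first and last expressions in \eqref{Q}. Completing squares gives, pointwise,
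\begin{multline*}
2Q-2y_1(3T-G)+4Iy_2-2\re\big(m(H-N)\big)\\
=|N+\bar m|^2+|H-\bar m|^2+(2I+y_2)^2+(G+y_1)^2\\
+4|\delta|^2-2|m|^2-|y|^2-T(T+6y_1).
\end{multline*}
Discard the first three squares and apply \eqref{low} and \eqref{up}. The result is
\begin{equation}\label{mid}
\begin{aligned}
0\succeq{}&(G+y_1)^2+|B+2ru|^2-|y|^2+S_1+S_2+12\kappa-6xq+6x(1-x)|v|^2\\
&-8x(|\mu|^2+\mu\bar v)+12x^2v\bar w+(16x+8\ell)y+(8x+16x^2)(p-q)+4\ell p,
\end{aligned}
\end{equation}
where
\begin{align*}
S_1&=14q|\mu|^2-2|m|^2+x\bar r\mu(12u+4\bar r),\\
S_2&=6x|z|^2-T(T+6y_1)+4q^2-4qy.
\end{align*}
By \eqref{e5}, and by minimizing in $\bar r\mu$,
\begin{align*}
S_1&\equiv12|\bar r\mu|^2+4x\bar r\mu(4u+\bar r)-2x^2|u|^2+16x^2q+4\kappa\\
&\succeq-\tfrac13x^2|4u+\bar r|^2-2x^2|u|^2+16x^2q+4\kappa\\
&=x^2\big(-\tfrac{22}3|\xi|^2+12p+11q\big)+4\kappa .
\end{align*}
Since $|z|^2=T-|u|^2-2\re(v\bar w)$, relations \eqref{T} and \eqref{e1} give
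$$
S_2\equiv8x^2-12xy+16xq-8q^2-26\kappa-6x\big(|\xi|^2-2p+q+2v\bar w\big).
$$
Substituting these in \eqref{mid}, with $\mu=v-w$ and $\ell=2x-3x^2$, yields \eqref{keyineq}.
\end{proof}

We now eliminate everything but $x$ and $q$.

\begin{prop}\label{est}
A compact almost K\"ahler Einstein $4$-manifold with $s<0$ satisfies
$$176\int_M|\rho_*''|^2\ \ge\ \int_M s\,(4s-7s^*).$$
When ${\rm Ric}=-2g$, this reads $22\av q\ge7t-3$.
\end{prop}

\begin{proof}
The inequality is scale invariant, so we may take ${\rm Ric}=-2g$. Then $s=-8$ and $s^*=8(x-1)$, which shows that the two forms agree.

Set $\gamma=7x-9x^2$ and $\beta=2-x$. We have $G=T-2|u|^2-2\re(v\bar w)$. So \eqref{T} and \eqref{ic} give
$$
(G+y_1)^2\succeq2\gamma(G+y_1)-\gamma^2\equiv2\gamma(4x-5y-10q+10p)-\gamma^2 .
$$
Similarly, \eqref{id} and \eqref{ic} with $\chi=\beta$ give
\begin{align*}
|B+2ru|^2&\succeq2\beta(B+2ru)-\beta^2\\
&\equiv2\beta(4x-y-2q+6p-|v|^2)+2x(|\xi|^2-p)-\beta^2 .
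\end{align*}
Insert both bounds in \eqref{keyineq}. Then add $18$ times the left side of \eqref{e4}, and the left sides of
\begin{gather*}
\eqref{ia}\text{ with }\chi=46-35x^2,\qquad
\eqref{ib}\text{ with }\chi=10+8x+31x^2,\\
\eqref{ic}\text{ with }\chi=14-33x+112x^2 .
\end{gather*}
Collecting terms, we arrive at
\begin{equation}\label{cert}
\begin{aligned}
146\,q\succeq{}&12x^4+16x^3+20x^2-4+17|y|^2+8(4-7x)y_1\\
&+7|2r^2-xv|^2+\tfrac23x^2|\xi|^2+P_1+P_2,
\end{aligned}
\end{equation}
where
\begin{align*}
P_1&=6|v|^2-(6+45x)\re(v\bar w)+(10+8x+93x^2)|w|^2,\\
P_2&=(14-37x+104x^2)|\xi|^2+(66+55x+102x^2)\re(r\xi)\\
&\qquad+(230-176x+105x^2)|r|^2 .
\end{align*}

Both $P_1$ and $P_2$ are non-negative. Their first coefficients are positive, so only the discriminants need checking. For $P_1$,
$$24(10+8x+93x^2)-(6+45x)^2=204-348x+207x^2>0.$$
For $P_2$,
\begin{align*}
&4(14-37x+104x^2)(230-176x+105x^2)-(66+55x+102x^2)^2\\
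&\quad=8524-51156x+111119x^2-99976x^3+33276x^4\\
&\quad=(91-275x+180x^2)^2+(243-1106x+2000x^2)\\
&\qquad\qquad+x^2(734-976x+876x^2),
\end{align*}
and the last two quadratics have no real roots.

Since $17|y|^2+8(4-7x)y_1\ge-(4-7x)^2$, relation \eqref{cert} implies
\begin{align*}
146\,q&\succeq12x^4+16x^3-29x^2+56x-20\\
&=\tfrac{20}3(7x-3)+3x^2(2x-1)^2+\tfrac43x\,(21x^2-24x+7).
\end{align*}
The last two terms are non-negative, so $\av q\ge\frac{10}{219}(7t-3)$. As $\av q\ge0$, this gives $22\av q\ge7t-3$.
\end{proof}

\begin{proof}[Proof of Theorem 1, {\bf B}]
Adding \eqref{ia} and \eqref{ib} with $\chi=1$ gives $|\mu|^2+2q\equiv2x-3x^2$, which is Sekigawa's formula in dimension four. Hence
\begin{equation}\label{s4}
\av q\le t-\tfrac32t^2 .
\end{equation}
By \eqref{R4},
$$(6-5\cR(\om))(1-t/2)^2\ge6(1-t/2)^2-5(1-\tfrac32t^2)=(1-3t)^2\ge0,$$
which is the upper bound.

For the lower bound, \eqref{R4} gives
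$$(13\cR(\om)-12)(1-t/2)^2=1-t-3t^2+13\av q .$$
If $t\le3/7$, the right side is at least $1/49$. Suppose that $t>3/7$. Proposition \ref{est} and \eqref{s4} imply $33t^2-15t-3\le0$, so $t<61/100$. By Proposition \ref{est} again, the right side is at least
$$1-t-3t^2+\tfrac{13}{22}(7t-3).$$
This function is concave, and it exceeds $1/50$ at both $t=3/7$ and $t=61/100$. Hence $\cR(\om)>12/13$.
\end{proof}

\section{Examples}

We apply Theorem \ref{main} to the two families of \cite[Section 4]{Dr}. The first consists of products; its use was suggested by LeBrun.

\begin{prop}
Let $(M_1^{2n_1},\om_1)$ and $(M_2^{2n_2},\om_2)$ be compact symplectic manifolds of positive dimension with $c_1(M_j)=-[\om_j]$. For $\tau>0$, the form $\om_\tau=\om_1+\tau\om_2$ on $M_1\times M_2$ has no compatible Einstein metric in either of the following cases:

(i) $n_1=n_2=1$ and $\max\{\tau,1/\tau\}\ge(7+\sqrt{13})/6=1.76\ldots$;

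(ii) $3n_2>2n_1$ and $\tau$ is large enough.
\end{prop}

\begin{proof}
Let $n=n_1+n_2$. Clearly $c_1\cdot[\om_\tau]^{n-1}<0$. If $n=2$, then $\cR(\om_\tau)=4\tau/(1+\tau)^2$. This is at most $12/13$ exactly when $3\tau^2-7\tau+3\ge0$, which proves (i), and (ii) for $n=2$. In general,
$$\lim_{\tau\to\infty}\cR(\om_\tau)=\frac{n(n_1-1)}{n_1(n-1)}=1-\frac{n_2}{n_1(n-1)},$$
so (ii) follows from part {\bf A}.
\end{proof}

In (i), the constant $3/4$ gives the threshold $3$. In (ii), the constant of \cite{Dr} requires $9n_2>16n_1$ when $n\ge3$. Our condition holds whenever $n_2\ge n_1$, so after ordering the factors it covers every such product.

The second family violates the upper bound.

\begin{prop}
Let $(M^4,J,\om)$ be a compact K\"ahler surface with $c_1=-[\om]$, and let $\lambda$ be the real part of a holomorphic $2$-form. If $[\lambda]^2>\frac15[\om]^2$, then the symplectic form $\om+\lambda$ has no compatible Einstein metric.
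\end{prop}

\begin{proof}
We have $\om\wedge\lambda=0$ and $\lambda\wedge\lambda\ge0$. Hence the forms $\om+\tau\lambda$, $0\le\tau\le1$, are symplectic and have the same Chern classes. Thus $c_1\cdot[\om+\lambda]=-[\om]^2<0$ and $\cR(\om+\lambda)=1+[\lambda]^2/[\om]^2>6/5$.
\end{proof}

With the constant $9/4$ one needed $[\lambda]^2\ge\frac54[\om]^2$.

\begin{thebibliography}{99}

\bibitem{AD} V. Apostolov and T. Dr\u{a}ghici, {\it The curvature and the integrability of almost-K\"ahler manifolds: a survey}, Fields Inst. Commun. {\bf 35} (2003), 25--53; arXiv:math/0302152.

\bibitem{ADM} V. Apostolov, T. Dr\u{a}ghici and A. Moroianu, {\it A splitting theorem for K\"ahler manifolds whose Ricci tensors have constant eigenvalues}, Internat. J. Math. {\bf 12} (2001), 769--789.

\bibitem{Arm1} J. Armstrong, {\it On four-dimensional almost K\"ahler manifolds}, Quart. J. Math. Oxford {\bf 48} (1997), 405--415.

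\bibitem{Arm2} J. Armstrong, {\it An ansatz for almost-K\"ahler, Einstein 4-manifolds}, J. Reine Angew. Math. {\bf 542} (2002), 53--84.

\bibitem{BB} P. Baum and R. Bott, {\it Singularities of holomorphic foliations}, J. Differential Geom. {\bf 7} (1972), 279--342.

\bibitem{Dr} T. Dr\u{a}ghici, {\it Symplectic obstructions to the existence of $\om$-compatible Einstein metrics}, Differential Geom. Appl. {\bf 22} (2005), 147--158; arXiv:math/0310126, whose numbering we follow.

\bibitem{Go} S. I. Goldberg, {\it Integrability of almost Kaehler manifolds}, Proc. Amer. Math. Soc. {\bf 21} (1969), 96--100.

\bibitem{LeB} C. LeBrun, {\it Einstein metrics, symplectic minimality, and pseudo-holomorphic curves}, Ann. Global Anal. Geom. {\bf 28} (2005), 157--177; arXiv:math/0409290.

\bibitem{Se} K. Sekigawa, {\it On some compact Einstein almost K\"ahler manifolds}, J. Math. Soc. Japan {\bf 39} (1987), 677--684.

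\end{thebibliography}

\end{document}
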